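# Temperley–Lieb projections on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the indices $\beta$ for which a graph carries nonzero Hilbert space projections that satisfy the Temperley–Lieb relations along edges and commute otherwise. For an infinite path, the answer is the theorem of Jones and Wenzl. We solve the problem in type $E_n$ for $18\le n\le\infty$, and we solve it in the range $\beta\le4$ for all infinite, connected, locally finite graphs without triangles. Exactly six indices $\beta\le 4$ occur for every graph: $1$, $2$, $3$, $4\cos^2(\pi/10)$, $4\cos^2(\pi/18)$ and $4$.

## Introduction

Jones [9] and Wenzl [14] showed that an infinite sequence of nonzero projections with
$$e_ie_{i\pm1}e_i=\beta^{-1}e_i,\qquad e_ie_j=e_je_i\quad(|i-j|\ge2)$$
exists if and only if $\beta\ge4$ or $\beta=4\cos^2(\pi/m)$ for an integer $m\ge3$. These relations make sense on any graph $\Gamma$, where they define the generalized Temperley–Lieb algebra of Fan [4] and Graham [7]. The problem considered here is to find the set $\Sigma(\Gamma)$ of indices $\beta$ at which the relations can be realized by nonzero projections.

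Much of the work on this problem replaces commutation by the stronger condition of orthogonality. In that setting, Popova and Samoĭlenko [11] showed that the answer for a tree is a half-line. Feshchenko and Strelets [5] studied stars in which certain pairs of leaves are only required to commute. In another direction, Evans and Gould [3] presented the path algebras of T-shaped graphs by adjoining one projection, with different relations, to the Jones sequence. Green [8] proved that the algebras of type $E_n$ have a unique Markov trace for generic parameter. To our knowledge, $\Sigma(\Gamma)$ has not previously been determined even for $E_\infty$, the simplest infinite tree for which the problem does not reduce to a path.

Our first main result (Theorem 1.3.1, proved in §2) is the analogue of the Jones–Wenzl theorem in type $E$. Only five members of the discrete series survive, and an isolated value appears above $4$. The main step is to show that a corner of the type $E$ algebra contains an extra generator, which together with the given ones satisfies relations of the kind studied in [3].

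Our second main result (Theorem 1.3.2, proved in §3) shows that no graph imposes any further restriction in the range $\beta\le4$. The least expected case is $4\cos^2(\pi/18)$, which is not the global dimension of any fusion category. Combining the two results, we obtain a complete answer for $\beta\le 4$ for infinite, connected, locally finite graphs without triangles (Theorem 1.3.3). The cases that we leave open are listed in §4.

## 1. Preliminaries

### 1.1 Systems of projections

Graphs have no loops or multiple edges, and may be infinite. A *full* subgraph is an induced subgraph. Projections are self-adjoint. Throughout, $\beta\ge1$ is real, $\delta=\sqrt\beta$ and $\tau=1/\beta$.

**Definition 1.1.1.** Two projections $p,q$ form a *TL pair* if $pqp=\tau p$ and $qpq=\tau q$.

A *$\beta$-family* on a graph $\Gamma$ is a collection of projections $p_v$ on a Hilbert space, one for each vertex, such that $p_u,p_v$ form a TL pair if $u,v$ are adjacent, and commute otherwise. It is a *$\beta$-system* if every $p_v$ is nonzero. It is *orthogonal* if $p_up_v=0$ whenever $u,v$ are distinct and nonadjacent.

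We write $\Sigma(\Gamma)$ for the set of $\beta\ge1$ for which $\Gamma$ has a $\beta$-system.

**Lemma 1.1.2.** *Let $p,q$ be a TL pair.*

*(i) If $x$ commutes with $p$ and $q$, then $xp=0$ if and only if $xq=0$.*

*(ii) If $\beta>1$, then $f(p,q):=1-(p-q)^2/(1-\tau)$ is a projection orthogonal to $p$ and $q$.*

*Proof.* Part (i) follows from $q(xp)q=\tau xq$ and symmetry. For (ii), we have $(p-q)^2p=(1-\tau)p$, and likewise for $q$. Thus the self-adjoint element $f(p,q)$ annihilates $p$ and $q$, which implies that it is idempotent. ∎

We call repeated use of (i) along a path *sliding*; compare the equivalence relation on commuting sets of generators in [4]. Taking $x=1$ shows that a $\beta$-family on a connected graph is a $\beta$-system as soon as one of its members is nonzero.

**Definition 1.1.3.** Two vertices are *twins* if they have the same set of neighbours. The *reduction* $\overline\Gamma$ of $\Gamma$ is the full subgraph obtained by keeping one vertex from each class of twins. It has no pair of distinct twins.

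**Lemma 1.1.4.**

*(i) $\Sigma(\Gamma)$ is the intersection of the sets $\Sigma(\Gamma')$ over all finite full subgraphs $\Gamma'$ of $\Gamma$.*

*(ii) $\Sigma(\Gamma)=\Sigma(\overline\Gamma)$.*

*Proof.* Systems restrict to full subgraphs, which gives one inclusion in each part.

For the other inclusion in (i), choose a system on a space $H_{\Gamma'}$ for each $\Gamma'$. Choose an ultrafilter on the set of all $\Gamma'$ that contains $\{\Gamma':v\in\Gamma'\}$ for every vertex $v$. In the $C^*$-ultraproduct of the algebras $B(H_{\Gamma'})$, each vertex defines a projection of norm $1$, and the relations hold.

For (ii), give each vertex the projection of its twin in $\overline\Gamma$. ∎

We write $\|\Gamma\|$ for the operator norm of the adjacency matrix of $\Gamma$. The following two results will be used without proof.

**Theorem 1.1.5** (Jones [9], Wenzl [14]). *If $\Gamma$ is a one-way infinite path, then*
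$$\Sigma(\Gamma)=\{4\cos^2(\pi/m):m\ge3\}\cup[4,\infty).$$

By Lemma 1.1.4 (i), the same holds for a two-way infinite path.

**Theorem 1.1.6** (Popova–Samoĭlenko [11]). *A finite tree $T$ with at least one edge has an orthogonal $\beta$-system if and only if $\beta\ge\|T\|^2$.*

### 1.2 Two families of trees

**Definition 1.2.1.** For $6\le n\le\infty$, the tree $E_n$ consists of a path with vertices $1,2,\dots,n-1$ and one further vertex joined to $3$. In a $\beta$-family on $E_n$, we write $e_i$ for the projection at $i$ and $z$ for the projection at the further vertex.

For $1\le j\le\infty$, the tree $Y_j$ consists of a path with vertices $0,1,\dots,j-1$ and, if $j\ge4$, one further vertex $\ell$ joined to $3$. We set $\beta_j=\|Y_j\|^2$.

The sequence $\beta_j$ is strictly increasing, with limit $\beta_\infty$. The trees $Y_4,Y_5,Y_6,Y_7$ have types $A_5,D_6,E_7,\widetilde E_7$.

**Definition 1.2.2.** Put $\Delta_0=1$, $\Delta_1=\delta$, and
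$$\Delta_{j+1}=\delta\Delta_j-\Delta_{j-1}\quad(j\ne3),\qquad \Delta_4=\delta\Delta_3-\Delta_2-\Delta_3/\delta .$$

The characteristic polynomial of $Y_j$, evaluated at $\delta$, is $\Delta_j$ for $j\le3$ and $\delta\Delta_j$ for $j\ge4$. The first few cases are as follows.

| $j$ | $\Delta_j$ | $\beta_j$ |
|---|---|---|
| 2 | $\beta-1$ | $1$ |
| 3 | $\delta(\beta-2)$ | $2$ |
| 4 | $(\beta-1)(\beta-3)$ | $3$ |
| 5 | $\delta(\beta^2-5\beta+5)$ | $4\cos^2(\pi/10)$ |
| 6 | $\beta^3-6\beta^2+9\beta-3$ | $4\cos^2(\pi/18)$ |
| 7 | $\delta(\beta-1)(\beta-2)(\beta-4)$ | $4$ |
| 8 | $\beta^4-8\beta^3+20\beta^2-17\beta+3$ | $4.061\ldots$ |
| 9 | $\delta(\beta^4-9\beta^3+27\beta^2-31\beta+11)$ | $4.095\ldots$ |

**Lemma 1.2.3.**

*(i) We have $\beta>\beta_j$ if and only if $\Delta_1,\dots,\Delta_j>0$. We have $\beta=\beta_j$ if and only if $\Delta_1,\dots,\Delta_{j-1}>0$ and $\Delta_j=0$.*

*(ii) We have $\|E_\infty\|^2=4.0795\ldots$ and $\beta_\infty=4.147\ldots$, and $\beta_8<\|E_\infty\|^2<\beta_9$.*

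*Proof.* Let $A$ be the adjacency matrix of $Y_j$, with the vertices in the order $0,1,2,\ell,3,4,\dots$. The leading principal minors of $\delta-A$ are $\Delta_1,\Delta_2,\Delta_3,\delta\Delta_3,\delta\Delta_4,\dots$, so (i) follows from Sylvester's criterion.

For (ii), recall that the eigenvalue of a positive square-summable eigenvector is the norm of the graph. We seek such a vector proportional to $t^{-i}$ along the infinite arm, where $t>1$, so that the eigenvalue is $\delta=t+t^{-1}$. The equation at the branch point is
$$t=\frac1\delta+\frac{\delta}{\delta^2-1}\ \text{ for }E_\infty,\qquad t=\frac1\delta+\frac{\delta^2-1}{\delta(\delta^2-2)}\ \text{ for }Y_\infty .$$
With $x=t^2$, these become $x^3=x+1$ and $x^3=x^2+1$, and $\delta^2=x+2+x^{-1}$ takes the stated values. Finally, $\Delta_8>0$ at $\beta=4.07$ and $\Delta_9<0$ at $\beta=4.08$. By (i), $\beta_8<4.07$ and $\beta_9>4.08$. ∎

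### 1.3 Statement of main results

Let
$$\mathcal S=\{\beta_2,\dots,\beta_7\}=\{1,\ 2,\ 3,\ 4\cos^2(\pi/10),\ 4\cos^2(\pi/18),\ 4\}.$$

**Theorem 1.3.1.**

*(a) For $18\le n\le\infty$, we have*
$$\Sigma(E_n)=\mathcal S\cup\{\beta_8\}\cup[\,\|E_n\|^2,\infty).$$

*(b) The following are equivalent:*

- *(i) $E_\infty$ has a $\beta$-system in a von Neumann algebra with a faithful tracial state;*
- *(ii) $E_\infty$ has a $\beta$-system that is not orthogonal;*
- *(iii) $\beta\in\{\beta_j:2\le j<\infty\}\cup[\beta_\infty,\infty)$.*

**Theorem 1.3.2.** *Let $\Gamma$ be any graph.*

*(a) We have $\mathcal S\subseteq\Sigma(\Gamma)$. If $\Gamma$ is finite, each of these six indices is realized on a finite dimensional space.*

*(b) If $\Gamma$ has a full subgraph of type $E_{14}$, then $\Sigma(\Gamma)\cap[1,4]=\mathcal S$.*

**Theorem 1.3.3.** *Let $\Gamma$ be an infinite, connected, locally finite graph with no triangles. If $\overline\Gamma$ is a one-way or two-way infinite path, then $\Sigma(\Gamma)$ is the set in Theorem 1.1.5. In every other case,*
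$$\Sigma(\Gamma)\cap[1,\beta_8)=\mathcal S.$$

The second case of Theorem 1.3.3 includes the hexagonal lattice, the lattices $\mathbb Z^d$ for $d\ge2$, and the regular trees of finite valency at least $3$.

## 2. Admissible indices in type $E$

In §§2.1–2.2 we fix a $\beta$-system $e_1,\dots,e_N,z$ on $E_n$ that is not orthogonal. It acts on a Hilbert space $H$, and we assume that $\beta>1$ and that $N=n-1\ge5$ is finite.

### 2.1 An extra generator

**Lemma 2.1.1.** *We have $ze_1\ne0$.*

*Proof.* Some two distinct nonadjacent vertices have nonzero product.

If $e_ie_j\ne0$ with $i+2\le j$, we slide $e_i$ to $e_1$, and then slide $e_j$ to $e_3$ and on to $z$. If $ze_j\ne0$ with $j\ge4$, we slide $e_j$ to $e_5$ and then $z$ to $e_3$, which gives the previous case. If $ze_2\neq0$, we slide $e_2$ to $e_1$. ∎

Put
$$W=\delta^{N-1}e_Ne_{N-1}\cdots e_1,\qquad K=e_NH,\qquad e_0=WzW^*.$$
The operators $e_0,e_1,\dots,e_{N-2}$ and $z$ preserve $K$.

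**Lemma 2.1.2.** *On $K$, the operators $e_0,e_1,\dots,e_{N-2}$ form a $\beta$-system on a path, and*
$$ze_0=e_2e_0=ze_2 .$$

*Proof.* The relations give $W^*W=e_1$ and $WW^*=e_N$, so $W$ restricts to a unitary from $e_1H$ to $K$. For $1\le i\le N-2$, they also give
$$e_iW=\delta^{N-3}(e_N\cdots e_{i+2})(e_i\cdots e_1)=We_{i+2}.\tag{1}$$
The projections $z,e_3,\dots,e_N$ commute with $e_1$. Their restrictions to $e_1H$ form a $\beta$-family on a path, and they are nonzero by Lemma 2.1.1. By (1), $W$ carries them to $e_0,e_1,\dots,e_{N-2}$. This proves the first assertion.

Since $z$ commutes with $e_i$ for $1\le i\le N$, $i\ne3$, we have
$$zWz=\delta^{N-3}(e_N\cdots e_4)\,e_2e_1z=e_2Wz .$$
Multiplying on the right by $W^*$ gives $ze_0=e_2e_0$, and shows that this operator equals
$$\delta^{2N-4}(e_N\cdots e_4)\,z\,(e_2e_1e_2)(e_3\cdots e_N)=\delta^{2N-4}\,\tau\,ze_2\,(e_N\cdots e_4e_3e_4\cdots e_N)=ze_2e_N .$$
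As $e_N$ is the identity on $K$, the proof is complete. ∎

For the rest of §§2.1–2.2, all operators act on $K$. Define the projection
$$y=z\,f(e_1,e_2).$$

**Lemma 2.1.3.** *The projection $y$ is orthogonal to $e_0,e_1,e_2$ and commutes with $e_i$ for $i\ge4$. Furthermore,*
$$ye_3y=\tau y,\qquad e_3ye_3=\tau f(e_0,e_1)\,e_3 .$$

*Proof.* Orthogonality to $e_1,e_2$ and commutation with $e_i$ for $i\ge4$ are immediate. By Lemma 2.1.2,
$$ye_0=f(e_1,e_2)\,ze_0=f(e_1,e_2)\,e_2e_0=0.$$
Next, $ye_3y=f(e_1,e_2)\,ze_3z\,f(e_1,e_2)=\tau y$.

Using $ze_2=e_0e_2$, we can write
$$y=z-\frac{e_1z+e_0e_2-e_1e_0e_2-e_0e_2e_1}{1-\tau}.$$
Now $e_3$ commutes with $e_0$ and $e_1$, and $e_3ze_3=e_3e_2e_3=\tau e_3$. Hence
$$e_3ye_3=\tau\Big(1-\frac{e_1+e_0-e_1e_0-e_0e_1}{1-\tau}\Big)e_3=\tau f(e_0,e_1)\,e_3 .\qquad∎$$

### 2.2 A recursion of Wenzl type

The relations of Lemma 2.1.3 are of the kind used by Evans and Gould [3] for T-shaped graphs. The recursion below is that of Wenzl [14], with one extra term at the branch point, as in the setting of [3]. We give the details because we need a version for finitely many generators.

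**Lemma 2.2.1.** *Suppose that $1\le h\le N-1$ and $\Delta_1,\dots,\Delta_{h-1}>0$. Put $P_0=P_1=1$ and*
$$P_{i+1}=P_i-\frac{\delta\Delta_{i-1}}{\Delta_i}P_ie_{i-1}P_i-y_i\qquad(1\le i<h),$$
*where $y_3=y$ and $y_i=0$ for $i\ne3$. Then for $1\le i\le h$, the operator $P_i$ is a projection, $P_i\le P_{i-1}$, $P_i$ commutes with $e_k$ for $k\ge i$, and*
$$e_{i-1}P_ie_{i-1}=\frac{\Delta_i}{\delta\Delta_{i-1}}P_{i-1}e_{i-1}.\tag{2}$$

*Proof.* The operator $P_i$ is a polynomial with constant term $1$ in $e_0,\dots,e_{i-2}$ and, if $i\ge4$, in $y$. This gives the commutation relations. Expanding the recursion shows that $P_3=f(e_0,e_1)$.

We prove the remaining assertions by induction, the case $i=1$ being clear. By (2) and $P_i\le P_{i-1}$, the operator $(\delta\Delta_{i-1}/\Delta_i)P_ie_{i-1}P_i$ is a subprojection of $P_i$. If $i=3$, Lemma 2.1.3 shows that $y$ is a subprojection of $P_3$ orthogonal to it. Hence $P_{i+1}$ is a subprojection of $P_i$.

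For $i\ne3$, we have
$$e_iP_{i+1}e_i=\Big(1-\frac{\Delta_{i-1}}{\delta\Delta_i}\Big)P_ie_i .$$
For $i=3$, Lemma 2.1.3 contributes a further term $-\tau P_3e_3$. In both cases the coefficient is $\Delta_{i+1}/(\delta\Delta_i)$, by Definition 1.2.2. ∎

**Lemma 2.2.2.** *Suppose that $h\ge2$, $N\ge2h-1$ and $\Delta_1,\dots,\Delta_{h-1}>0$. Then $P_{h-1}e_{h-1}\ne0$.*

*Proof.* For $1\le r\le h-1$, let $t_r=e_{N-2}e_{N-4}\cdots e_{N-2r}$, a product of $r$ commuting projections. We have $t_1\ne0$. Consider the statement
$$P_{h-r}\,t_r\ne0.\tag{$*_r$}$$

We first prove $(*_r)$ for the largest $r\le h-1$ with $t_r\ne0$. If $r=h-1$, it holds because $P_1=1$. Otherwise $t_re_{N-2r-2}=0$, and sliding gives $t_re_i=0$ for all $i\le N-2r-2$. Since $r\le h-2$, this range includes all $i\le h-r-1$. If $h-r\ge4$, then $t_r$ also commutes with $y$ and annihilates $e_3$, so it annihilates $y=\beta ye_3y$. It follows that $P_{h-r}t_r=t_r\ne0$.

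Next we show that $(*_r)$ implies $(*_{r-1})$ when $r\ge2$. Put $i=h-r$, so that $N-2r\ge2i-1\ge i$. The projection $P_it_{r-1}$ commutes with $e_i,\dots,e_{N-2r}$, and its product with $e_{N-2r}$ is nonzero by $(*_r)$. Sliding gives $P_it_{r-1}e_i\neq0$. By (2),
$$e_i\,(P_{i+1}t_{r-1})\,e_i=\frac{\Delta_{i+1}}{\delta\Delta_i}P_it_{r-1}e_i\ne0,$$
which proves $(*_{r-1})$.

We conclude that $P_{h-1}e_{N-2}\ne0$. Sliding $e_{N-2}$ to $e_{h-1}$ finishes the proof. ∎

**Proposition 2.2.3.** *Let $j\ge3$ and $2j\le n\le\infty$. If $E_n$ has a $\beta$-system that is not orthogonal, then*
$$\beta\in\{\beta_2,\dots,\beta_{j-1}\}\cup[\beta_j,\infty).$$

*Proof.* Passing to a large finite subgraph, we may assume that $n$ is finite. Suppose that the conclusion fails. Then $\beta>1$, and by Lemma 1.2.3 (i) there is an $h\le j$ with $\Delta_1,\dots,\Delta_{h-1}>0$ and $\Delta_h<0$. Note that $N\ge2h-1$.

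Take $i=h$ in (2). The left side is a positive operator. The right side is a negative multiple of the projection $P_{h-1}e_{h-1}$, which is nonzero by Lemma 2.2.2. This is a contradiction. ∎

### 2.3 A path model

Suppose that either $\beta=\beta_j$ with $2\le j<\infty$ and $Y=Y_j$, or $\beta\ge\beta_\infty$ and $Y=Y_\infty$. Put $\mu(i)=\Delta_i$ and $\mu(\ell)=\Delta_3/\delta$. By Definition 1.2.2 and Lemma 1.2.3 (i), $\mu$ is positive on $Y$, and the sum of $\mu$ over the neighbours of any vertex $v$ is $\delta\mu(v)$.

We recall the standard path representation of the Jones projections [6, 10]. Let $H_r$ be the Hilbert space whose orthonormal basis consists of the walks $(w_0,w_1,\dots,w_r)$ in $Y$ with $w_0=0$. For $0\le i\le r-2$, the operator $e_i$ changes only the entry $w_{i+1}$. It is zero on walks with $w_i\ne w_{i+2}$. On walks with $w_i=w_{i+2}=v$, it acts on the entry $w_{i+1}$ as the projection onto the unit vector
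$$\xi_v=\sum_{w\text{ adjacent to }v}\sqrt{\frac{\mu(w)}{\delta\mu(v)}}\;w .$$
The $e_i$ form a $\beta$-system on a path.

**Definition 2.3.1.** For $r\ge4$, let $z$ be the projection of $H_r$ onto the span of the walks with $w_4\in\{0,\ell\}$.

**Lemma 2.3.2.** *The projection $z$ commutes with $e_i$ for all $i\ne3$, and $z,e_3$ form a TL pair.*

*Proof.* Only $e_3$ changes $w_4$, which gives the first assertion.

The vertices $0$ and $\ell$ are leaves, so $z$, like $e_3$, is zero on walks with $w_3\ne w_5$. Suppose that $w_3=w_5=v$. Then $v\in\{1,3\}$, so $v$ has exactly one neighbour $w$ in $\{0,\ell\}$, and $\mu(w)=\mu(v)/\delta$. Acting on the entry $w_4$, the operators $z$ and $e_3$ are therefore the projections onto the unit vectors $w$ and $\xi_v$. Since $|\langle w,\xi_v\rangle|^2=\tau$, they form a TL pair. ∎

The operators on $H_r$ that preserve the endpoint $w_r$ form a $C^*$-algebra $\mathcal A_r$. Extension of walks gives inclusions $\mathcal A_r\subset\mathcal A_{r+1}$ that respect $z$ and the $e_i$. These algebras carry compatible faithful tracial states $\operatorname{tr}$, for which the projection onto a single walk has trace $\delta^{-r}\mu(w_r)$. The restriction of $\operatorname{tr}$ to the algebra generated by the $e_i$ is the usual Markov trace [6].

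*Proof of Theorem 1.3.1.* We begin with (b). If (iii) holds, then Lemma 2.3.2 and the GNS construction for $(\bigcup_r\mathcal A_r,\operatorname{tr})$ give (i).

The two members of a TL pair have the same trace. In the situation of (i), the infinitely many projections $e_1,e_3,e_5,\dots$ therefore have equal positive trace and cannot be pairwise orthogonal. Thus (i) implies (ii).

Applying Proposition 2.2.3 for every $j$ shows that (ii) implies (iii).

We turn to (a). The numbers $\beta_2,\dots,\beta_8$ lie in $\Sigma(E_n)$ by (b), and the half-line does so by Theorem 1.1.6 and Lemma 1.1.4 (i).

Conversely, take a $\beta$-system on $E_n$. If it is orthogonal, then Theorem 1.1.6, applied to finite subtrees, gives $\beta\ge\|E_n\|^2$. If it is not, Proposition 2.2.3 with $j=9$ shows that $\beta\in\{\beta_2,\dots,\beta_8\}$ or $\beta\ge\beta_9$. Since $\beta_9>\|E_\infty\|^2\ge\|E_n\|^2$ by Lemma 1.2.3 (ii), we are done. ∎

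## 3. Systems on arbitrary graphs

### 3.1 Integer indices and contraction

For integer indices, the familiar Potts representation (see [12]) works on any graph.

**Lemma 3.1.1.** *If $\beta$ is a positive integer, then every finite graph has a finite dimensional $\beta$-system.*

*Proof.* Let $S$ and $D$ be unitaries on $\mathbb C^\beta$ with $S^\beta=D^\beta=1$ and $DS=\omega SD$, where $\omega=e^{2\pi i/\beta}$. Order the vertices and take one tensor factor $\mathbb C^\beta$ for each. Let $u_v$ act by $S$ in the factor $v$, by $D$ in the factors of the neighbours $w<v$, and trivially elsewhere.

Put $p_v=\beta^{-1}\sum_{k=0}^{\beta-1}u_v^k$, a nonzero projection. If $v,w$ are nonadjacent, then $u_v$ and $u_w$ commute. If they are adjacent, then $u_vu_w=\omega^{\pm1}u_wu_v$. In that case $p_wu_v^kp_w=0$ for $0<k<\beta$, so $p_wp_vp_w=\tau p_w$. ∎

For the other two indices, we first realize a subdivided graph of small valency and then contract it.

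**Definition 3.1.2.** A vertex $v$ is *contractible* if it has exactly two neighbours $u,w$, and these are nonadjacent and have no other common neighbour. The graph $\Gamma/v$ is obtained by deleting $v$ and identifying $u$ with $w$.

**Lemma 3.1.3.** *Let $(p_x)$ be a $\beta$-family on $\Gamma$, and let $v$ be contractible. Assign $q=\beta p_vp_up_wp_v$ to the identified vertex, and $p_xp_v$ to each other vertex $x$. This defines a $\beta$-family on $\Gamma/v$.*

*Proof.* The element $q$ is self-adjoint because $p_u$ and $p_w$ commute, and
$$q^2=\beta^2p_vp_u(p_wp_vp_w)p_up_v=q.$$
Every $p_x$ with $x\notin\{u,v,w\}$ commutes with $p_v$, so the relations not involving $q$ are inherited. If $x$ is adjacent to neither $u$ nor $w$, then $p_xp_v$ commutes with $q$. Otherwise we may assume that $x$ is adjacent to $u$ but not to $w$, and then
$$p_xqp_x=\beta p_v(p_xp_up_x)p_wp_v=\tau p_xp_v,$$
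$$qp_xq=\beta^2p_vp_u(p_wp_vp_w)p_xp_up_v=\beta p_vp_w(p_up_xp_u)p_v=\tau q.\qquad∎$$

### 3.2 A projection with four neighbours

In §§3.2–3.3, we take $\beta=4\cos^2(\pi/m)$ with $m=10$ or $m=18$. The corresponding tree $Y$ of §2.3 is $Y_5$ or $Y_6$.

Let $\mathcal C$ be the Temperley–Lieb–Jones category. It is obtained from the category of planar diagrams with loop value $\delta$ by factoring out negligible morphisms and adjoining direct sums and subobjects. We take $\mathcal C$ to be strict. Write $X$ for the generating object, $X^r$ for its tensor powers, $\iota:\mathbf 1\to X^2$ for the cup scaled to be an isometry, and $e=\iota\iota^*$. We use the following standard facts; see [6] and [13, Chapter XII].

**(C1)** The category $\mathcal C$ is a semisimple $C^*$-tensor category. Its simple objects are indexed by the vertices of the path $A_{m-1}$ and have positive dimensions $d_k$. If $\sim$ denotes adjacency in this path, then $X\otimes k\cong\bigoplus_{a\sim k}a$ and $\delta d_k=\sum_{a\sim k}d_a$. The algebra $\operatorname{End}(X^r)$ is generated by the morphisms $1\otimes e\otimes1$.

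**(C2)** If $b,k$ are simple and $\nu:k\to X\otimes b$ is an isometry, then
$$(\iota^*\otimes1_b)(1_X\otimes\nu\nu^*)(\iota\otimes1_b)=\frac{d_k}{\delta d_b}\,1_b.$$

**(C3)** The category $\mathcal C$ has a unitary braiding.

The path model gives a $*$-functor $F$ from $\mathcal C$ to finite dimensional Hilbert spaces, with $F(X^r)=H_r$. A cup replaces an entry $v$ of a walk by $\sum_w\sqrt{\mu(w)/\mu(v)}\,(v,w,v)$, and a cap acts by the adjoint map. Since the faithful trace $\operatorname{tr}$ restricts to the Markov trace, negligible morphisms act as zero, and $F(U)\ne0$ whenever $U\ne0$.

The projection $z$ of Definition 2.3.1 commutes with cups and caps placed after the fourth step of a walk. It therefore defines projections $z_U$ on $F(X^4\otimes U)$ that are natural in $U\in\mathcal C$. They have the following properties.

**(Z1)** $z_U$ commutes with $F(\rho\otimes1_U)$ for all $\rho\in\operatorname{End}(X^4)$.

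**(Z2)** $z_{X\otimes U}$ and $F(1_{X^3}\otimes e\otimes1_U)$ form a TL pair.

**(Z3)** $z_U\ne0$ if $U\ne0$.

The first two follow from Lemma 2.3.2. For the third, the walks beginning $(0,1,0,1,0)$ give a copy of $F(U)$ in the range of $z_U$.

Any permutation of the factors of a tensor product has a *positive lift*. This is the unitary given by the braid in which each inverted pair of strands crosses once, positively, and no other pair crosses. Positive lifts are natural in each factor. If two adjacent factors remain adjacent and in the same order, they may be treated as a single factor. A composite of two positive lifts is a positive lift provided that no pair of strands crosses in both.

**Definition 3.2.1.** For objects $U_1,\dots,U_4$, put
$$M(U_1,\dots,U_4)=(X\otimes U_1)\otimes(X\otimes U_2)\otimes(X\otimes U_3)\otimes(X\otimes U_4).$$
We call the four bracketed terms *slots*. Let
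$$\sigma:M(U_1,\dots,U_4)\longrightarrow X^4\otimes U_1\otimes\cdots\otimes U_4$$
be the positive lift that preserves the order of the four copies of $X$ and the order of the $U_i$. Define a projection on $F(M(U_1,\dots,U_4))$ by
$$Z(U_1,\dots,U_4)=F(\sigma)^*\,z_{U_1\otimes\cdots\otimes U_4}\,F(\sigma).$$

This projection is natural in each $U_i$, and it is nonzero if all the $U_i$ are nonzero.

**Lemma 3.2.2.** *Suppose that $U_i=X\otimes U$ for some $i$. Let $e^{(i)}$ be the endomorphism of $M(U_1,\dots,U_4)$ given by $e$ on the first two factors of the slot $X\otimes X\otimes U$. Then $Z(U_1,\dots,U_4)$ and $F(e^{(i)})$ form a TL pair.*

*Proof.* Let $\rho_1\in\operatorname{End}(X^4)$ be the positive lift that moves the $i$th factor to the end. Let
$$\rho_2:U_1\otimes\cdots\otimes U_4\longrightarrow X\otimes U'$$
be the positive lift that moves the first factor $X$ of $U_i$ to the front. Put $\sigma'=(\rho_1\otimes\rho_2)\sigma$. By naturality and (Z1),
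$$Z(U_1,\dots,U_4)=F(\sigma')^*\,z_{X\otimes U'}\,F(\sigma').$$

Each crossing of $\sigma$ involves one strand from $X^4$ and one from $U_1\otimes\cdots\otimes U_4$, whereas no crossing of $\rho_1\otimes\rho_2$ does. Hence $\sigma'$ is a positive lift. It takes the two factors on which $e^{(i)}$ acts to positions $4$ and $5$, in order. Treating them as one factor and using naturality, we obtain
$$\sigma'e^{(i)}=(1_{X^3}\otimes e\otimes1_{U'})\,\sigma'.$$
The result now follows from (Z2). ∎

### 3.3 Gluing along a graph

We now join copies of $Z$ by summing over labellings of edges by simple objects. This is the usual gluing device of topological quantum field theory [13], but we need only (C1) and (C2) to carry it out.

Let $\Lambda$ be a finite graph in which every vertex has valency at most $4$. At each vertex, assign distinct slots to the incident edges. Designate some of the assigned slots as *long*, with at most one long slot for each edge, and call the other assigned slots *short*.

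Let $\Lambda'$ be the following subdivision of $\Lambda$. Insert a vertex, called a *connector*, in each edge $\varepsilon$. If $\varepsilon$ has a long slot at $u$, insert a second vertex between $u$ and the connector.

**Proposition 3.3.1.** *The graph $\Lambda'$ has a finite dimensional $\beta$-family with the following property. If $u$ has valency $1$ in $\Lambda$ and its assigned slot is long, then the product of the projection at $u$ with the projections at all the connectors is nonzero.*

*Proof.* Let $\kappa$ range over the labellings of the edges of $\Lambda$ by simple objects. For a vertex $u$, put $H_u(\kappa)=F(M(U_1,\dots,U_4))$, where
$$U_i=\begin{cases}\mathbf 1&\text{if slot $i$ is unassigned},\\ \kappa(\varepsilon)&\text{if slot $i$ is short and assigned to }\varepsilon,\\ X\otimes\kappa(\varepsilon)&\text{if slot $i$ is long and assigned to }\varepsilon.\end{cases}$$
Thus every slot assigned to $\varepsilon$ ends in $X\otimes\kappa(\varepsilon)$. Set
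$$\mathcal H=\bigoplus_\kappa\ \bigotimes_u H_u(\kappa).$$

*Definition of the operators.* Let $z_u$ act by $Z(U_1,\dots,U_4)$ on the factor $H_u(\kappa)$. If $\varepsilon$ has a long slot $i$ at $u$, let $g_\varepsilon$ act by $F(e^{(i)})$ on that factor. These operators preserve $\kappa$.

Fix isometries $\theta_{a,k}:a\to X\otimes k$ for all $a\sim k$. For an edge $\varepsilon$ with ends $u$ and $v$, we define an operator $c_\varepsilon$ that changes only the label of $\varepsilon$. Its component from label $k$ to label $k'$ is
$$\sum_{a\sim k,\ a\sim k'}\frac{\sqrt{d_kd_{k'}}}{\delta d_a}\;F(\theta_{a,k'}\theta_{a,k}^*)_u\otimes F(\theta_{a,k'}\theta_{a,k}^*)_v .\tag{3}$$
Here each morphism is applied to the last two factors of the slot assigned to $\varepsilon$ at the indicated vertex.

We attach $z_u$ to $u$, attach $c_\varepsilon$ to the connector of $\varepsilon$, and attach $g_\varepsilon$ to the second new vertex of $\varepsilon$, if there is one.

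*The immediate relations.* Operators acting at different vertices, or in different slots at one vertex, commute. The coefficients in (3) involve only the label of $\varepsilon$, so distinct $c_\varepsilon$ commute as well. If $\varepsilon$ has a long slot at $u$, then $z_u,g_\varepsilon$ form a TL pair by Lemma 3.2.2.

It remains to show that $c_\varepsilon$ is a projection, and to compare it with $z_u$, and with $g_\varepsilon$ when present, at each end $u$ of $\varepsilon$.

*The remaining relations.* Let $v$ be the other end of $\varepsilon$, and fix the labels of all other edges. Write $H_u(k)$ and $H_v(k)$ for the spaces at $u$ and $v$ when $\varepsilon$ has label $k$. The isometries $\theta_{b,k}$ give a decomposition
$$H_v(k)=\bigoplus_{b\sim k}H_v[b],$$
where $H_v[b]$ is obtained by replacing $X\otimes k$ by $b$ and does not depend on $k$. Therefore
$$\bigoplus_kH_u(k)\otimes H_v(k)=\bigoplus_b\Big(\bigoplus_{k\sim b}H_u(k)\Big)\otimes H_v[b].$$
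The operators under comparison preserve each summand on the right and act trivially on $H_v[b]$.

Fix $b$, and put $L=\bigoplus_{k\sim b}k$. The space in parentheses is $H_u(L)$, obtained by using $L$ as the label of $\varepsilon$. By (3), $c_\varepsilon$ acts on it through the endomorphism $ss^*$ of $X\otimes L$, where
$$s=\sum_{k\sim b}\sqrt{\frac{d_k}{\delta d_b}}\;\theta_{b,k}:b\longrightarrow X\otimes L .$$
Each space $\operatorname{Hom}(b,X\otimes k)$ with $k\sim b$ has dimension one. By (C2), we can therefore choose the phases of isometries $\nu_k:k\to X\otimes b$ so that
$$(1_X\otimes\nu_k^*)(\iota\otimes1_b)=\sqrt{\frac{d_k}{\delta d_b}}\;\theta_{b,k}.$$
The $\nu_k$ assemble to a unitary $\nu:L\to X\otimes b$ with $(1_X\otimes\nu)s=\iota\otimes1_b$.

Identify $L$ with $X\otimes b$ by means of $\nu$. The slot assigned to $\varepsilon$ at $u$ now ends in $X\otimes X\otimes b$, and $c_\varepsilon$ acts there by $e\otimes1_b$. In particular, $c_\varepsilon$ is a projection. By naturality, $z_u$ is still given by $Z$. There are two cases.

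- If the slot is short, then $U_i=X\otimes b$, and $z_u,c_\varepsilon$ form a TL pair by Lemma 3.2.2.
- If the slot is long, then $U_i=X\otimes X\otimes b$. Here $c_\varepsilon$ acts through an endomorphism of $U_i$, so it commutes with $z_u$ by naturality. The operators $g_\varepsilon$ and $c_\varepsilon$ act as $e\otimes1_X$ and $1_X\otimes e$ on the three copies of $X$ in the slot, so they form a TL pair.

We have therefore constructed a $\beta$-family on $\Lambda'$.

*Nonvanishing.* Fix a labelling $\alpha$ of the edges. Let $H_w[\alpha]$ be the nonzero space obtained by replacing $X\otimes\kappa(\varepsilon)$ by $\alpha(\varepsilon)$ in every assigned slot at $w$. Define a map $\bigotimes_wH_w[\alpha]\to\mathcal H$ by applying
$$\sum_{k\sim\alpha(\varepsilon)}\sqrt{\frac{d_k}{\delta d_{\alpha(\varepsilon)}}}\;F(\theta_{\alpha(\varepsilon),k})\otimes F(\theta_{\alpha(\varepsilon),k})$$
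at the two ends of each edge $\varepsilon$. This map is an isometry by (C1), and its image is fixed by every $c_\varepsilon$ by (3).

If $u$ is as in the statement, then at $u$ the map acts only through morphisms between the objects $U_i$. By naturality, it intertwines the nonzero projection $Z$ on $H_u[\alpha]$ with $z_u$. Hence $z_u\prod_\varepsilon c_\varepsilon\ne0$. ∎

*Proof of Theorem 1.3.2.* For (a), Lemmas 1.1.4 (i) and 3.1.1 reduce us to a finite graph $\Gamma$ and the two indices of §3.2. Enlarging $\Gamma$, we may assume that it is connected and has a leaf $x_0$.

Construct $\Lambda$ as follows. Replace each vertex $x$ of $\Gamma$ by a path with one vertex $(x,\varepsilon)$ for each edge $\varepsilon$ at $x$. For each edge $\varepsilon$ of $\Gamma$ with ends $x$ and $x'$, join $(x,\varepsilon)$ to $(x',\varepsilon)$. All valencies in $\Lambda$ are at most $3$. Give the edges within the paths short slots only. Give each of the other edges one long slot, placing it at $x_0$ for the edge that meets $x_0$.

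We now contract all the connectors of $\Lambda'$. Those within the paths can be contracted one after another. The result is the graph obtained from $\Gamma$ by replacing each edge $xx'$ by a path $x,g,c,x'$, where $c$ is a connector. Each such $c$ is contractible when its turn comes, because $\Gamma$ has no multiple edges and so $x$ is not yet adjacent to $x'$. Contracting $c$ identifies $g$ with $x'$ and restores the edge $xx'$. The final graph is $\Gamma$.

Proposition 3.3.1 and Lemma 3.1.3 thus give a finite dimensional $\beta$-family on $\Gamma$. The vertex $x_0$ is never identified with another vertex, so its projection is $z_{x_0}\prod_\varepsilon c_\varepsilon\ne0$. Since $\Gamma$ is connected, the family is a $\beta$-system.

For (b), take a $\beta$-system on $E_{14}$ with $\beta\le4$. The tree $E_{14}$ properly contains $E_9=\widetilde E_8$, so $\|E_{14}\|>2$. By Theorem 1.1.6, the system is not orthogonal. Proposition 2.2.3 with $j=7$ then gives $\beta\in\mathcal S$. The reverse inclusion is (a). ∎

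### 3.4 Graphs without triangles

**Lemma 3.4.1.** *Let $\Gamma$ be an infinite, connected, locally finite graph with no triangles and no pair of distinct twins. If $\Gamma$ has no full subgraph of type $E_\infty$, then it is a one-way or two-way infinite path.*

*Proof.* Call a sequence $x_0,x_1,\dots$ of successively adjacent vertices a *geodesic ray* if each $x_i$ is at distance $i$ from $x_0$. We claim that, in a geodesic ray, every $x_i$ with $i\ge1$ has valency $2$.

Suppose that a vertex $v$ off the ray has a neighbour on it, and let $x_i$ be the last such neighbour. First assume that $i\ge2$. Since there are no triangles, $v$ is not adjacent to $x_{i-1}$. It must be adjacent to $x_{i-2}$, since otherwise $x_{i-2},x_{i-1},x_i,\dots$ and $v$ would induce $E_\infty$. Replacing $x_{i-1}$ by $v$ therefore gives another geodesic ray.

As $v$ and $x_{i-1}$ are not twins, some vertex $w$ is adjacent to exactly one of them. Interchanging the two rays if necessary, we may assume that $w$ is adjacent to $x_{i-1}$. Then $w$ is neither equal nor adjacent to $x_i$. Its distance from $x_0$ is at most $i$, so it is not adjacent to $x_k$ for $k\ge i+2$. There are two cases.

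- If $w$ is not adjacent to $x_{i+1}$, then $w,x_{i-1},x_i,\dots$ and $v$ induce $E_\infty$.
- If $w$ is adjacent to $x_{i+1}$, then $v,x_i,x_{i+1},\dots$ and $w$ induce $E_\infty$.

Both are impossible, so $x_i$ has valency $2$ for all $i\ge2$.

Now assume that $i=1$. Then $v$ and $x_0$ are nonadjacent, and some vertex $w$ is adjacent to exactly one of them. This vertex is off the ray, is not adjacent to $x_1$, and is not adjacent to any later $x_k$. Hence $w,v,x_0,x_1,x_2,\dots$ induce $E_\infty$. This contradiction proves the claim.

Finally, let $x_0$ be any vertex. By König's lemma, it begins a geodesic ray. Suppose that $x_0$ has a neighbour $v\ne x_1$. By the claim, every path from $v$ to $x_i$ passes through $x_0$, so $v,x_0,x_1,\dots$ is also a geodesic ray. The claim then shows that $x_0$ has valency $2$. Thus all valencies are at most $2$, and the result follows. ∎

*Proof of Theorem 1.3.3.* The classes of twins in $\Gamma$ are finite, so $\overline\Gamma$ is infinite. It is also connected, locally finite and free of triangles, and $\Sigma(\Gamma)=\Sigma(\overline\Gamma)$ by Lemma 1.1.4 (ii).

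If $\overline\Gamma$ is a path, we apply Theorem 1.1.5. Otherwise, $\overline\Gamma$ has a full subgraph of type $E_\infty$ by Lemma 3.4.1. Theorem 1.3.1 (a) and Lemma 1.2.3 (ii) then give $\Sigma(\Gamma)\cap[1,\beta_8)\subseteq\mathcal S$, and equality follows from Theorem 1.3.2 (a). ∎

## 4. Concluding remarks

If $\beta=4\cos^2(\pi/m)$ and $q=e^{2\pi i/m}$, then the unitaries $T_v=(1+q)p_v-1$ satisfy the braid relations of $\Gamma$. Theorem 1.3.2 therefore gives finite dimensional unitary representations of every simply laced Artin group of finite rank that factor through the generalized Temperley–Lieb algebra at $m=10$ and $m=18$, with all $p_v$ nonzero.

The set $\mathcal S$ may be compared with the indices of conformal subnets. Carpi, Kawahigashi and Longo [1] showed that the only nonintegral such index below $4$ is $4\cos^2(\pi/10)$. Our additional value $4\cos^2(\pi/18)$ has the Galois conjugate $4\cos^2(7\pi/18)<1$. It is therefore not the global dimension of a fusion category, since all conjugates of such a dimension are at least $1$ [2].

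Triangles cannot be allowed in Theorem 1.3.3. Given a Jones sequence of index $4\cos^2(\pi/m)$, the projection $T_2e_1T_2^{-1}=T_1^{-1}e_2T_1$ forms a TL pair with each of $e_1,e_2,e_3$ and commutes with the other $e_i$. The resulting graph has no distinct twins and is not a path, but it admits the whole discrete series.

We have not classified the graphs with triangles in the range $\beta\le4$, beyond Theorem 1.3.2. Nor have we determined $\Sigma(E_n)$ completely for $n\le17$. It would be particularly interesting to describe $\bigcap_\Gamma\Sigma(\Gamma)$ above $4$. This set is closed under multiplication, by taking tensor products, and it misses the interval $(4,\beta_8)$. We do not know whether it contains an interval.
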